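# A short proof of the iterated logarithm law for the least visited site of simple random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the least number of visits to a site in the range of a simple random walk on $\mathbb Z$ at time $n$. Feng and Hao proved that $\limsup f(n)/\log\log n=1/\log 2$ almost surely. We give a short, elementary and self-contained proof. It also locates the upper envelope of $f$ to within $O(\log\log\log n)$.

## 1. Introduction

Let $(S_n)$ be simple symmetric random walk on $\mathbb Z$ with $S_0=0$, and put
$$
\xi(x,n)=\#\{0\le k\le n:S_k=x\},\qquad f(n)=\min\{\xi(x,n):\xi(x,n)>0\}.
$$

**Known results.** Erdős and Révész [1, 2] conjectured that $\limsup f(n)=2$ almost surely. Tóth [9] disproved this by showing that $\limsup f(n)=\infty$. Révész [7, §13.2] proved an upper bound of order $\log n$ and asked for the true rate. Feng and Hao [3] found it:
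$$
\limsup_{n\to\infty}\frac{f(n)}{\log\log n}=\frac1{\log 2}\qquad\text{a.s.}\tag{1}
$$
To my knowledge, theirs is the only previous proof of (1). We prove the following statement, which contains (1). Here $\log$ is the natural logarithm and $\log_2$ is the logarithm to base 2.

**Theorem.** *Almost surely,*

(a) $f(n)\le\log_2\log n+3\log_2\log\log n$ *for all large $n$;*

(b) $f(n)\ge\log_2\log n-\log_2\log\log n-6$ *for infinitely many $n$.*

**What is new.** The contribution is the proof. The second-order terms are a by-product, and I do not claim that they are optimal.

The proof in [3] uses a law of large numbers for successive crossings of the range, together with the iterated logarithm laws of Khinchine and Chung. For the lower bound, it cuts the path into three conditioned walks, one of them time-reversed, and treats the bulk and the boundary of the range separately. It controls a branching process with immigration by a supermartingale, and then repeats the construction on a smaller scale at the other end of the range.

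None of these steps is needed here. The new idea is to choose the time at which to inspect the walk by the following rule: *wait until the leftmost under-visited positive site has been visited enough, and repeat.* The rounds of this procedure are exactly i.i.d. Each has probability at least $2^{-r}$ of ending with all positive sites of the range visited at least $r$ times. The rule ignores the negative excursions, so the other half of the range is then described by a single unconditioned Galton–Watson chain.

**Ideas taken from elsewhere.** Bounding $f$ by the number of visits to the maximum goes back to Révész [7]. The picture of about $\log n$ trials, each with success probability about $2^{-r}$, is that of [3]. The branching structure of edge crossings is due to Harris [4] and Knight [5], and its construction from coin tosses at each site is standard (see, for example, [6]). The idea of making the branching chain drop from $r$ directly to $0$, uniformly in its initial state, is Tóth's [9], as described in [8, §4.1]. We prove what we need of all these.

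**Tools and notation.** We use only recurrence, the strong Markov property, the Borel–Cantelli lemma, Wald's identity and the gambler's ruin formulas. The last say that the walk hits $-a$ before $b$ with probability $b/(a+b)$, and exits $(-a,b)$ in mean time $ab$. In particular, an excursion in a given direction reaches distance $k$ from its starting point with probability $1/k$.

Write $M_n=\max_{k\le n}S_k$, and let $W_n=M_n-\min_{k\le n}S_k$ be the width of the range.

## 2. Proof of (a)

Put $u(x)=\log_2\log x+3\log_2\log\log x$ for $x\ge16$. Let $G_x$ be the number of downward excursions from $x$ made before the first visit to $x+1$. Then $\mathbb P(G_x=k)=2^{-k-1}$, and given $G_x$, each of these excursions reaches $0$ with probability $1/x$.

Let $B_x$ be the event that $G_x\ge u(x)$ and at least one of these excursions reaches $0$. Then
$$
\mathbb P(B_x)\le\sum_{k\ge u(x)}2^{-k-1}\,\frac kx=O\!\left(\frac1{x\log x\,(\log\log x)^2}\right).
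$$
This is summable, so almost surely only finitely many $B_x$ occur.

Suppose that $S_n\le0$, and put $x=M_n$. If $n$ is large then so is $x$, and $B_x$ fails. The walk has gone from $x$ to $0$ before visiting $x+1$, so $G_x<u(x)$. Every visit to $x$ up to time $n$ began a downward excursion. Hence
$$
f(n)\le\xi(x,n)\le G_x<u(x)\le u(n).
$$
The case $S_n\ge0$ follows by symmetry. ∎

## 3. Arrows and the branching chain

Call a step *inward* if it is a left step from a site $x\ge1$ or a right step from a site $x\le0$. Call it *outward* otherwise. Give each site an infinite stack of arrows, all independent, each inward or outward with probability $1/2$. Construct the walk by letting it follow the $k$-th arrow at $x$ on its $k$-th visit to $x$. Define:

- $D_x(n)$, the number of inward steps from $x$ completed by time $n$. Clearly $D_x(n)\le\xi(x,n)$.
- $F_x(k)$, the number of outward arrows before the $k$-th inward arrow in the stack at $x$, with $F_x(0)=0$.

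Then
$$
\begin{aligned}
D_{x+1}(n)&=F_x(D_x(n))&&\text{if }x\ge1\text{ and }S_n<x,\\
D_{x-1}(n)&=F_x(D_x(n))&&\text{if }x\le0\text{ and }S_n>x.
\end{aligned}\tag{2}
$$
Indeed, in both cases the last step from $x$, if there was one, was inward. So the walk has made exactly $F_x(D_x(n))$ outward steps from $x$, and it has crossed that edge equally often in the opposite direction.

The random functions $F_x$ are i.i.d. Applying them one after another therefore produces a Markov chain, which we call the *branching chain*. It is absorbed at $0$, and its transition probabilities from $k\ge1$ are
$$
\pi(k,\ell)=\mathbb P(F_x(k)=\ell)=\binom{k+\ell-1}{\ell}2^{-k-\ell}.
$$
The chain reaches $0$ almost surely. To see this, let $n$ be the time of the $k$-th step from $1$ to $0$. By (2), the sequence $D_1(n),D_2(n),\dots$ is the chain started from $k$, and only finitely many of its terms are nonzero.

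**Lemma.** *Let $r\ge1$. Started from any state at least $r$, the branching chain $(Z_m)$ avoids $\{1,\dots,r-1\}$ with probability at least $2^{-r}/(r+1)$.*

*Proof.* Let $\tau=\min\{m:Z_m\le r\}$. We claim that $\mathbb P(Z_\tau=r)\ge1/(r+1)$. This is trivial if $Z_0=r$. If $Z_0>r$, then for $0\le\ell\le r$,
$$
\mathbb P(Z_\tau=\ell)=\sum_{m\ge0}\sum_{k>r}\mathbb P(\tau>m,\ Z_m=k)\,\pi(k,\ell).
$$
This is nondecreasing in $\ell$, because
$$
\frac{\pi(k,\ell)}{\pi(k,\ell-1)}=\frac{k+\ell-1}{2\ell}\ge1\qquad\text{for }1\le\ell<k.
$$
So $r$ is the most likely of the $r+1$ possible values of $Z_\tau$, which proves the claim. From $r$, the chain jumps to $0$ with probability $\pi(r,0)=2^{-r}$. ∎

## 4. One trial

**Proposition.** *Let $r\ge1$, $L\ge2^r$ and $K\ge2$ be integers. With probability at least*
$$
\frac{2^{-r}}{r+1}-\frac{2r(1+\log(KL))+1}{K},
$$
*there is a time $t$ such that $f(t)\ge r$, $M_t\ge L$ and $W_t<K^2L$.*

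*Proof.* **Step 1: choosing $t$ to cover the positive sites.** For $x\ge1$, let $T_x=\min\{n:D_x(n)=r\}$. This is finite by recurrence, and $S_{T_x}=x-1$. Define
$$
x_1=1,\qquad x_{i+1}=\min\{y>x_i:D_y(T_{x_i})<r\}.
$$
By definition $T_{x_{i+1}}>T_{x_i}$. Since each $D_y(n)$ is nondecreasing in $n$, induction on $i$ gives
$$
D_y(T_{x_i})\ge r\qquad\text{for all }1\le y<x_{i+1}.\tag{3}
$$

Call the passage from $x_i$ to $x_{i+1}$ *round $i$*. By (2),
$$
D_{y+1}(T_{x_i})=F_y\circ\cdots\circ F_{x_i}(r)\qquad\text{for }y\ge x_i.
$$
So round $i$ starts from the number $r$, applies $F_{x_i},F_{x_i+1},\dots$ in turn, and stops as soon as the value is below $r$. It reads exactly the stacks at $x_i,\dots,x_{i+1}-1$. Thus each round applies the same stopping rule to the unread part of an i.i.d. sequence of stacks. The blocks of stacks read in successive rounds are therefore i.i.d.

Call round $i$ *successful* if $F_{x_i}(r)=0$. This depends only on the $i$-th block and has probability $2^{-r}$. Let $I$ be the least $i\ge L$ for which round $i$ is successful, and set
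$$
t=T_{x_I}.
$$
We have $S_t=x_I-1$ and $D_{x_I+1}(t)=0$, so the site $x_I+1$ has not been visited by time $t$. Hence $M_t=x_I\ge I\ge L$. By (3), every positive site visited by time $t$ has been visited at least $r$ times.

**Step 2: the remaining sites.** The stacks at positive sites determine $x_I$. They also determine the sequence of positive excursions from $0$. The number $D_0(t)$ of steps from $0$ to $1$ is the index of the positive excursion that contains the $r$-th inward step from $x_I$. So $D_0(t)$ is a function of the stacks at positive sites, and is independent of $F_0,F_{-1},\dots$. Also $D_0(t)\ge D_1(t)\ge r$.

Since $S_t\ge L-1\ge1$, identity (2) now shows that, given $D_0(t)$, the sequence
$$
D_0(t),\ D_{-1}(t),\ D_{-2}(t),\ \dots
$$
is a branching chain started from a state at least $r$. Every visited site $x\le0$ has $D_x(t)\ge1$, because $S_t>x$. If the chain avoids $\{1,\dots,r-1\}$, then every such site has $D_x(t)\ge r$. The Lemma and Step 1 give
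$$
\mathbb P(f(t)\ge r)\ge\frac{2^{-r}}{r+1}.\tag{4}
$$

**Step 3: the width.** Put $g_i=x_{i+1}-x_i$ and $d=KL$. If $g_1\ge k$, then by (3) one of the first $r$ positive excursions from $0$ reaches $k$. Hence $\mathbb P(g_1\ge k)\le r/k$, and
$$
\mathbb E\min(g_1,d)\le r(1+\log d).
$$
We have $M_t=x_I\le g_1+\dots+g_I$. Moreover, $I$ is a stopping time for the i.i.d. rounds, with $\mathbb EI=L-1+2^r\le2L$. By Markov's inequality and Wald's identity,
$$
\mathbb P(M_t\ge d)\le\frac1d\,\mathbb E\sum_{i=1}^I\min(g_i,d)\le\frac{2r(1+\log d)}K.
$$
If $M_t<d$ but $W_t\ge Kd=K^2L$, then the walk hits $-(K-1)d$ before $d$. That event has probability $1/K$. Subtracting these two bounds from (4) completes the proof. ∎

## 5. Proof of (b)

Put
$$
L_j=(j!)^6,\qquad r_j=\lfloor\log_2j\rfloor,\qquad\theta_j=\min\{n:W_n=L_j\}.
$$
Let $\mathcal F_j$ be the $\sigma$-field generated by the walk up to time $\theta_j$. For $j\ge3$, let $A_j\in\mathcal F_j$ be the event that $f(n)\ge r_j$ for some $n\in[\theta_{j-1},\theta_j)$.

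At time $\theta_{j-1}$ the walk is at an endpoint of its range. Define
$$
S'_m=\pm\,(S_{\theta_{j-1}+m}-S_{\theta_{j-1}}),
$$
choosing the sign so that the old range becomes $[0,L_{j-1}]$ in the new coordinates. By the strong Markov property and symmetry, $S'$ is a simple random walk independent of $\mathcal F_{j-1}$.

Apply the Proposition to $S'$ with $r=r_j$, $L=L_{j-1}$ and $K=j^3$, so that $K^2L=L_j$. Suppose that $S'$ has a time $t$ with the three stated properties. By that time $S'$ has covered the whole old range. So the range of $S$ at time $\theta_{j-1}+t$ is, in the new coordinates, exactly the range of $S'$ at time $t$. Its width is less than $L_j$, and each of its sites has at least $r_j$ visits. Thus $A_j$ occurs.

Consequently, for all $j$ beyond some deterministic value,
$$
\mathbb P(A_j\mid\mathcal F_{j-1})\ge\frac1{j(1+\log_2j)}-O\!\left(\frac{(\log j)^2}{j^2}\right)\ge\frac1{2j\log j}.
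$$
For every large $J$, the probability that no $A_j$ with $j\ge J$ occurs is therefore at most $\prod_{j\ge J}\bigl(1-\frac1{2j\log j}\bigr)=0$. So almost surely infinitely many $A_j$ occur.

It remains to compare $j$ with time. The time $\theta_j$ is at most the exit time from $(-L_j,L_j)$, which has mean $L_j^2$. Hence $\mathbb P(\theta_j>L_j^3)\le1/L_j$, and almost surely $\theta_j\le L_j^3$ for all large $j$. Also $\theta_{j-1}\ge L_{j-1}\ge e^j$.

So if $j$ is large and $A_j$ occurs, the corresponding time $n$ satisfies
$$
j\le\log n\le18\,j\log j.
$$
It follows that $j\ge\log n/(18\log\log n)$, and
$$
f(n)\ge\log_2j-1\ge\log_2\log n-\log_2\log\log n-\log_236.
$$
Since $\log_236<6$, this proves (b), and with it (1). ∎
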